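\documentclass[preprint,3p,11pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}{Example}[section]
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator\Ent{Ent}
\DeclareMathOperator\var{Var}
\DeclareMathOperator\tv{TV}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\bbn{\mathbb{N}}
\newcommand\bbz{\mathbb{Z}}
\newcommand\ang[1]{\langle #1\rangle}

\begin{document}

\begin{frontmatter}

\title{Subpolynomial mixing for the reflected commuting graph process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The commuting graph process moves from a permutation of $n$ objects to a random element of its centralizer, a product of wreath products. Its cycle types converge to a uniform partition of $n$, but this can take order $n$ steps. Diaconis and Howes found by experiment that a few dozen steps suffice if the partition is conjugated at each step. We prove that this reflected chain mixes in $n^{o(1)}$ steps from every start. The proof bounds relative entropy by entropy production, using a comparison theorem for moves made in parallel.
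\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec1}

Choosing a partition of $n$ uniformly at random is an old problem, and group theory offers an appealing way to do it. Start with any permutation in $S_n$, move to a uniformly chosen permutation that commutes with it, and repeat. The cycle types form a symmetric Markov chain $P$ on the set $\cP_n$ of partitions, so the uniform distribution $\pi$ is stationary. How long must such a chain run? This question led Diaconis and Tung \cite{DT} to the cycles of wreath products, because a permutation with $a_j$ cycles of length $j$ has centralizer $\prod_j\bbz_j^{a_j}\rtimes S_{a_j}$.

One step of $P$ from $\lambda=\prod_j j^{a_j}$ goes as follows \cite{DH,DT}.
\begin{itemize}
\item For each $j$, independently, choose a uniform permutation in $S_{a_j}$.
\item Give each of its cycles an independent \emph{mark} $g=\gcd(u,j)$, with $u$ uniform in $\{1,\dots,j\}$.
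\item Turn a cycle of length $l$ and mark $g$ into $g$ parts of size $jl/g$.
\end{itemize}
The \emph{reflected} chain $K$ of Diaconis and Howes \cite{DH} alternates this step with conjugation: $K(\lambda,\nu)=P(\lambda,\nu')$. Conjugating first gives the same chain up to relabeling. It too has stationary distribution $\pi$.

\begin{exam}
Take $\lambda=(6,2,2,2)$. Suppose the part $6$ gets mark $2$, and the three parts $2$ get a transposition and a fixed point, both with mark $1$. Then $P$ moves to $(4,3,3,2)$ and $K$ moves to $(4,4,3,1)$.
\end{exam}

\begin{exam}
If $n$ is prime, $P$ stays at $(n)$ with probability $1-1/n$. So $P$ needs at least order $n$ steps; see \cite{DH} for the linear lower bound. In contrast, the simulations in \cite{DH} suggest that about $50$ steps of $K$ are enough when $n=10^{10}$.
\end{exam}

Here is the main result.

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ there is $n_0$ such that, for all $n\ge n_0$, $\lambda\in\cP_n$ and $t\ge0$,
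\[
\|K^t(\lambda,\cdot)-\pi\|_{\tv}\le 2^{-\lfloor t/n^{\varepsilon}\rfloor}.
\]
Thus the reflected chain has mixing time $n^{o(1)}$.
\end{thm}

\begin{remarks}
\
\begin{enumerate}
\item Since $\log|\cP_n|\asymp\sqrt n$, the usual eigenvalue bound gives only order $\sqrt n$ steps, even with a spectral gap of constant order.
\item A step draws $O(\sqrt n\log n)$ cycles on average. So the chain makes a nearly uniform partition from $n^{1/2+o(1)}$ random bits, and the exponent $1/2$ is best possible.
\item The mixing time is at least $(\frac12-o(1))\log n/\log\log n$. Indeed, a step multiplies the expected number of distinct parts by at most $1+\log n$, and a typical partition has order $\sqrt n$ of them.
\item The truth may well be order $\log n$. We do not prove a polylogarithmic bound, and our $n_0(\varepsilon)$ is far beyond the range of the simulations.
\end{enumerate}
\end{remarks}

Section~\ref{sec2} collects background, including a comparison lemma for parallel moves. Section~\ref{sec3} states a general entropy inequality for measures on partitions and derives Theorem~\ref{thm:main}. The inequality has an error term for mass concentrated on a few part sizes, which Section~\ref{sec4} bounds along the chain. Section~\ref{sec5} combines row and column moves into general mass-preserving moves. Section~\ref{sec6} uses these to prove the inequality.

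\section{Background}\label{sec2}

This section reviews the commuting graph process (Section~\ref{sec21}), random partitions (Section~\ref{sec22}) and entropy (Section~\ref{sec23}). It ends with the comparison lemma (Section~\ref{sec24}).

\subsection{The commuting graph process}\label{sec21}

The chain $P$ is a case of Jerrum's Burnside process \cite{Jer}, which can be exponentially slow \cite{GJ}. Rates are known for binary words \cite{DLR}, set partitions \cite{Pag}, Sylow double cosets \cite{How}, and commuting graphs of groups with abelian proper centralizers \cite{Rah,Feng}. Feng \cite{Feng} conjectures a linear upper bound for the commuting chain on $S_n$. The evidence for $K$ in \cite{DH} is empirical. The idea of speeding up a chain by a deterministic bijection is developed in \cite{CD}. For exact samplers of partitions, based on different principles, see \cite{AD}.

Call the parts of $\lambda$ of one size $j$ a \emph{class}, and call $ja_j$ its \emph{mass}. A cycle in this class has mark $g\mid j$ with probability $p_j(g)=\phi(j/g)/j$. With $\tau$ the divisor function and $j\le n$,
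\begin{equation}\label{marks}
p_j(g)\le\frac1g,\qquad p_j(1)\ge\frac{c}{\log\log n},\qquad \sum_g g\,p_j(g)\le\tau(j)\le n^{o(1)}.
\end{equation}
Let $\omega$ be a marked cycle type on $a$ points having $k\ge1$ cycles of length $l$ and mark $g$. Let $\omega^-$ be $\omega$ with one of these removed. Cauchy's formula gives
\begin{equation}\label{cauchy}
k\,\Pr\nolimits_a(\omega)=\frac{p_j(g)}{l}\,\Pr\nolimits_{a-l}(\omega^-).
\end{equation}
So for $l\le a$ such cycles have mean number $p_j(g)/l$, and a class produces at most $n^{o(1)}$ parts on average. If $\xi$ counts the cycles of some specified kinds and $E\xi=h$, then \eqref{cauchy} gives $E\xi(\xi-1)\le h^2$. By Cauchy--Schwarz,
\begin{equation}\label{void}
\Pr(\xi=0)\le 1/(1+h).
\end{equation}

\subsection{Random partitions}\label{sec22}

Parts are drawn as rows of a diagram. The number of rows of length $x$ is $a_x$, and we call $x$ a \emph{site}. Column $x$ has height $\lambda'_x$. For a set $Y$ of sites put $m_Y=\sum_{x\in Y}xa_x$. Throughout, $N=\sqrt n$.

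Following Fristedt \cite{Fri}, let $Q$ make the $a_x$ independent with $Q(a_x\ge k)=e^{-\alpha xk}$, where $\alpha=\sqrt{\zeta(2)}/N$. Given $m_Y$, the vector $a_Y$ is uniform under $Q$. The total mass has mean $n+O(N)$, and $Q(\cP_n)\asymp N^{-3/2}$. Each $\lambda\in\cP_n$ has $-\log Q(\lambda)=O(N)$.

\subsection{Entropy}\label{sec23}

Write $H$ for entropy and $D(\mu)=D(\mu\|\pi)$ for relative entropy. For a measure $\mu$ and a finite set $S$, put
\[
\Ent_S=\sum_{s\in S}\mu(s)\log\frac{|S|\,\mu(s)}{\mu(S)},\qquad V_S=\min_c\sum_{s\in S}\big(\sqrt{\mu(s)}-c\big)^2.
\]
For a decomposition $\cF$ of the state space into finite cells, put $G(\cF)=G(\cF;\mu)=\sum_{S\in\cF}\Ent_S$. This is the entropy gained by resampling uniformly within cells. The following facts are standard; see \cite{CP,DS96}.

\begin{enumerate}
\item[(E1)] $G$ decreases when $\cF$ is refined. If $\mu$ is conditioned on a statistic $\Theta$, the average value of $G(\cF)$ lies between $G(\cF;\mu)$ and $G(\cF;\mu)+H(\Theta)$.
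\item[(E2)] $\Ent_{S_1\times S_2}\le\sum_{s\in S_2}\Ent_{S_1\times\{s\}}+\sum_{s\in S_1}\Ent_{\{s\}\times S_2}$, and $\Ent_S\le\mu(S)\log|S|$.
\item[(E3)] $V_S\le\Ent_S\le2(2+\log|S|)V_S$.
\item[(E4)] Let $\mu$ be a probability on $\prod_iS_i$, and let $\mu_i$ be the law of coordinate $i$ given the earlier ones. For decompositions $\cF_i$ of $S_i$,
\[
G\Big(\prod_i\cF_i;\mu\Big)\ge\sum_iE\,G(\cF_i;\mu_i),
\]
with equality if every $\cF_i=\{S_i\}$.
\end{enumerate}
Here (E3) follows from the elementary inequality
\begin{equation}\label{flogf}
(\sqrt f-1)^2\le f\log f-f+1\le(2+\log_+f)(\sqrt f-1)^2 .
\end{equation}
For (E4), note that $\Ent_S-G(\cF)$ is the relative entropy of the cell containing the state. Expand it by the chain rule. Each term can only increase if we condition on the earlier coordinates in place of their cells.

\subsection{Moves in parallel}\label{sec24}

Suppose states are vectors of coordinates. A \emph{move} is a partial matching on the configurations of a set of coordinates, its \emph{support}. A \emph{family} $F$ is a set of moves with disjoint supports. It decomposes the state space into cubes. The \emph{bits} of a cube are the moves that can be made there. Write $G(F)$ for $G$ of this decomposition.

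Keeping only some bits in each cube gives a \emph{subcube decomposition}. From (E2) and (E4) we get two rules.
\begin{enumerate}
\item[(B1)] If the bits of each cube are split into groups, $G$ is at most the sum of the $G$'s of the groups. Discarding bits lowers $G$ by at most their expected number.
\item[(B2)] If bits are kept at random, each with probability at least $\theta$, the new $G$ has mean at least $\theta$ times the old one. No independence is needed.
\end{enumerate}

The next lemma is a parallel form of the path comparison of Diaconis and Saloff-Coste \cite{DS93}. The number of moves does not enter the bound. For other uses of entropy factorization in parallel dynamics, see \cite{BCPSV,CP}.

\begin{lem}\label{lem:compare}
Let $F=\{\sigma_i\}$ be a family. Let $S_i$ be disjoint sets of coordinates, with $S_i$ containing the supports of $\sigma_i$ and of moves $\sigma_{i,1},\dots,\sigma_{i,r}$. View $\sigma_i$ as a matching on the configurations of $S_i$. Suppose some of its pairs, called \emph{valid}, are joined by paths of at most $r$ steps of the $\sigma_{i,k}$, and no configuration lies on more than $r$ paths. Then every subcube decomposition $\cF$ of $F$ satisfies
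\[
G(\cF)\le Cr^5\sum_{k=1}^rG(\{\sigma_{i,k}\}_i)+E\,\#\{\text{invalid bits of }\cF\}.
\]
\end{lem}

\begin{proof}
Validity is constant on cubes, so (B1) lets us discard the invalid bits. Color the paths with $2r^2$ colors so that, for each $i$, paths of one color are disjoint. By (B1) it suffices to treat one color.

Decompose the configurations of $S_i$ into the vertex sets of these paths and singletons. Our cubes refine the product of these decompositions. Let $S$ be one of the vertex sets, and let $\cF_k$ decompose $S$ into singletons and the pairs of $\sigma_{i,k}$ lying in $S$. By (E3) and Cauchy--Schwarz along the path, $\Ent_S\le Cr^3\sum_kG(\cF_k)$ for every measure. By (E4) the same inequality holds on each product cell, with the product of the $\cF_k$ on the right. That product refines the cubes of $\{\sigma_{i,k}\}_i$. Now use (E1).
\end{proof}

\section{A General Theorem}\label{sec3}

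This section states two results and derives Theorem~\ref{thm:main} from them. The first holds for every measure on $\cP_n$, and the second concerns the chain.

Fix a small $\delta>0$ and put
\[
L=\lfloor n^\delta\rfloor,\qquad B=L^2N,\qquad X_0=N/L^3 .
\]
The letters $C,c$ denote positive constants that do not depend on $\delta$. A quantity is \emph{moderate} if it is at most $L^C$, and $A\lesssim A'$ means $A\le L^CA'$. When a hypothesis involves a moderate quantity, the exponents in the conclusion depend only on its exponent. Finitely many exponents are chosen in all. We take $\delta$ small in terms of them and $n$ large in terms of $\delta$. In particular, $n^{o(1)}$ and $O_\delta(1)$ are moderate. Rounding is omitted where it plays no role.

Use the multiplicities $a_x$ as coordinates, with unit vectors $e_x$. An integer vector $v$ is \emph{neutral} if $\sum_x xv_x=0$. The pairs $\{a,a+v\}$ form paths, and alternate pairs along these paths give the two moves of $v$. The basic case is the \emph{row move}
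\[
\rho_{x,l}=l\,e_x-e_{lx},\qquad l\ge2,\quad lx\le n,
\]
which cuts a row into $l$ equal pieces.

Join $x$ to $lx$ for each row move. Sort these edges by $\lfloor\log_2x\rfloor$ and by the position of $x$ among the divisors of $lx$. This gives $n^{o(1)}$ graphs, each a disjoint union of stars centered at the smaller sites. For each graph form a random family $F$. Every star independently picks at most one move, and each move of $\rho_{x,l}$ has probability $w_l=1/(l\log^2n)$. Let $\Gamma(\mu)$ be the sum of $E\,G(F;\mu)$ over the graphs.

\begin{prop}\label{prop:loss}
For every probability $\mu$ on $\cP_n$, $\ \Gamma(\mu)+\Gamma(\mu P)\le n^{o(1)}\big(D(\mu)-D(\mu P)\big)$.
\end{prop}

Call a class \emph{heavy} if its mass exceeds $B$. Let $N\Phi(\lambda)$ be the total mass of the heavy classes of $\lambda$ and of $\lambda'$. With $\mu'$ the image of $\mu$ under conjugation, put
\[
\cE(\mu)=\Gamma(\mu)+\Gamma(\mu')+E_\mu\Phi+n^{-10}.
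\]

\begin{thm}\label{thm:static}
There is an absolute constant $C$ such that, for every probability $\mu$ on $\cP_n$:
\begin{enumerate}
\item[\rm(a)] $D(\mu)\le L^C(\cE(\mu)+1)$;
\item[\rm(b)] if $\cE(\mu)\le L^{-C}$, then $\|\mu-\pi\|_{\tv}\le1/4$.
\end{enumerate}
\end{thm}

Run $K$ from any start. Let $\lambda^t$ be the state at time $t$, let $\mu_t$ be its law, and put $D_t=D(\mu_t)$. The sequence $D_t$ decreases from $D_0=O(N)$.

\begin{thm}\label{thm:heavy}
For $t\ge2L$, $\ E\,\Phi(\lambda^t)\lesssim D_{t-2L}-D_{t+2L}+n^{-20}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\mu_t'=\mu_{t-1}P$, Proposition~\ref{prop:loss} and Theorem~\ref{thm:heavy} give
\[
\cE(\mu_t)\lesssim D_{t-2L}-D_{t+2L}+n^{-10}.
\]
By Theorem~\ref{thm:static}(a), $D_{t+2L}\le A(D_{t-2L}-D_{t+2L}+1)$ with $A$ moderate. So $(D_t-A)_+$ contracts by the factor $A/(1+A)$ every $4L$ steps, and $D_t\le2A$ after a moderate time.

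The total decrease from then on is at most $2A$. Hence, after a further moderate time, some $t$ has $D_{t-2L}-D_{t+2L}$ small enough for Theorem~\ref{thm:static}(b). Total variation distance decreases with $t$, so it is at most $1/4$ at time $L^C\le n^{C\delta}$, from every start. Take $\delta<\varepsilon/C$ and use submultiplicativity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loss}]
Fix one graph and one of its stars, with center $x$. Consider only the parts whose sizes lie in this star. For a marked cycle type $\omega$, let $Z(\omega)$ be the number of cycles in class $x$, plus $1/l$ for each fixed point in a class $lx$. Then $EZ\le3\log n$.

Let $e=\{a^0+le_x,\,a^0+e_{lx}\}$ be a pair of a row move. Let $P_e$ be the law of the output from $a^0$, conditioned on $Z\le6\log n$, with one part $lx$ added. From either endpoint $a$ of $e$, the added part can be made by a cycle of mark $1$: an $l$-cycle in class $x$, or a fixed point in class $lx$. This lifts $P_e$ to marked cycle types of $a$. Write $w_e=w_l$. By \eqref{marks} and \eqref{cauchy}, the lift of $\sum_{e\ni a}w_eP_e$ gives $\omega$ mass at most
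\[
\frac{C\log\log n}{\log^2n}\,Z(\omega)\,1\{Z(\omega)\le6\log n+1\}\Pr\nolimits_a(\omega)\le\Pr\nolimits_a(\omega).
\]
So a step of $P$ can be run in two stages. First each star independently reveals a pair $e\ni a$ with probability $w_e$, and otherwise reveals $a$. Sites outside the stars are revealed. Then the output is drawn using only the revealed cube $S$. The first stage lowers relative entropy by exactly $E\,G(F;\mu)$. By data processing this is at most $\Delta:=D(\mu)-D(\mu P)$.

For the second bound, write the two stages as $P(\nu,\lambda)=\sum_{S\ni\nu}w_SP_S(\lambda)$. As $P$ is symmetric, $\mu(\lambda)P_S(\lambda)w_S1\{\nu\in S\}$ is a joint law for $(\lambda,S,\nu)$. Under it $\nu$ has law $\bar\mu=\mu P$ and is uniform on $S$ given $S$. Symmetry also gives
\begin{equation}\label{reverse}
\Delta=E\,D\big(\mathrm{Law}(\lambda\mid\nu)\,\big\|\,P(\nu,\cdot)\big).
\end{equation}
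Adjoining $S$ to $\lambda$ does not change this divergence. Dropping $\lambda$ then lowers it. The reference law of $S$ given $\nu$ is a product over stars, so what remains is at least the sum of the divergences for single stars.

Let $e=\{\nu_1,\nu_2\}\subset\cP_n$ be a pair of a row move in some star. The probability $r_e$ that $\nu=\nu_i$ and that this star reveals $e$ is the same for $i=1,2$. By \eqref{flogf},
\[
\Delta\ge\sum_e\sum_{i=1,2}\Big(\sqrt{r_e}-\sqrt{w_e\bar\mu(\nu_i)}\Big)^2\ge\frac12\sum_ew_e\Big(\sqrt{\bar\mu(\nu_1)}-\sqrt{\bar\mu(\nu_2)}\Big)^2 .
\]
By (E3) and (B1), the right side is at least $c\,E\,G(F;\bar\mu)$. Sum over the graphs.
\end{proof}

\section{Breaking Up Large Classes}\label{sec4}

\subsection{Introduction}

This section proves Theorem~\ref{thm:heavy}. One class can hold much of the mass while producing little entropy. We show that it soon breaks into many classes, and that these do produce entropy.

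Call a class \emph{large} if its mass exceeds $LN$. Let $h(\lambda)$ be the number of large classes and $\cM(\lambda)$ their total mass. Write $\nu^t$ for the output of $P$ from $\lambda^t$, so that $\lambda^{t+1}=(\nu^t)'$.

\begin{prop}\label{prop:count}
For $t\ge L$, $\ E\,h(\lambda^t)\le L(D_{t-L}-D_{t+1})+n^{-50}$.
\end{prop}

\begin{prop}\label{prop:mass}
For every start, $\ \cM(\lambda^0)\le L^4N\sum_{t=0}^LE\,h(\lambda^t)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
The heavy mass of $\lambda^t$ is at most $\cM(\lambda^t)$. Consider next $(\lambda^t)'=\nu^{t-1}$. Cycles that produce $g$ parts of size $x$ come from classes $j=dg$ with $d\mid x$. Their mean number is at most $\sum_{d\mid x}\phi(d)/(xg)=1/g$.

So the classes that are not large send independent masses to size $x$, each at most $LN$, with total mean at most $\sum_{g\le LN/x}x\le LN$. By Chernoff's bound these totals are all below $B/2$, except with probability $n^{-100}$. Then the heavy mass of $\nu^{t-1}$ is at most $2\cM(\lambda^{t-1})$. Now apply the two propositions.
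\end{proof}

\subsection{The number of large classes}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
For $b\ge\sqrt LN$, let $h_b$ count the classes of mass above $b$, and let $k_b$ count the distinct parts above $b$. We make three estimates.

First, a class has a cycle of mark $1$ and length above $a_j/2$ with probability at least $c/\log\log n$. A given part arises in this way from at most $n^{o(1)}$ classes. Hence $E\,h_{2b}(\lambda^t)\le n^{o(1)}E\,k_b(\nu^t)$.

Second, under $P(\nu,\cdot)$ each class independently has a fixed point of mark $1$ with probability at least $c/\log\log n$. Its part size then survives. Apply the variational formula for \eqref{reverse} to the function $-k_b$. This gives
\[
E\,k_b(\nu^t)\le n^{o(1)}\big(D_t-D_{t+1}+E\,k_b(\lambda^t)\big).
\]

Third, put $b^+=b\log^2n$. Then $k_{b^+}(\lambda^{t+1})\le2N$, and it vanishes unless $\nu^t$ has more than $b^+$ parts. Classes of mass at most $b$ produce at most $b$ parts each, with total mean at most $Nn^{o(1)}\le b$. Use Chernoff's bound for these and Markov's inequality for the others. This gives
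\[
E\,k_{b^+}(\lambda^{t+1})\le n^{o(1)}L^{-1/2}E\,h_b(\lambda^t)+n^{-99}.
\]

Together,
\[
E\,h_{2b^+}(\lambda^{t+1})\le n^{o(1)}(D_{t+1}-D_{t+2})+L^{-1/3}E\,h_b(\lambda^t)+n^{-90}.
\]
Iterate $\lceil200/\delta\rceil$ times from $b=\sqrt LN$. The threshold stays below $LN$.
\end{proof}

\subsection{Spacing of the new parts}

The classes of $\lambda^{t+1}$ correspond to the gaps between row lengths of $\nu^t$. These lengths are products $dl$ with $d=j/g$, and we need to know that they are evenly spread.

\begin{lem}\label{lem:equi}
There is $\gamma=\gamma(\delta)>0$ with the following property. Let $X\le n$, $1\le J\le X/L$ and $1/(J\log n)\le\theta\le1$. Let $0\le\omega_d\le\log n$ for $d\le J$, and put
\[
U=\sum_d\omega_d,\qquad I(x)=\sum_d\omega_d\sum_{l:\,xe^{-\theta}\le dl<x}\frac1l .
\]
Then $\int_{X/3}^{2X}(I(x)-U\theta)^2\,dx/x\le n^{-\gamma}(J\theta)^2$.
\end{lem}

\begin{proof}
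At the cost of a power of $\log n$, assume that $d\in[J_1,2J_1)$. Then only $l\in[A,40A]$ occur, where $A=X/(20J_1)\ge L/20$. Let $\kappa$ be $\sum_{A\le l\le40A}l^{-1}\delta_{\log l}$ minus Lebesgue measure on $[\log A,\log40A]$. Put $w(u)=\sum_d\omega_d1\{0<u-\log d\le\theta\}$. Then $I(x)-U\theta=(w*\kappa)(\log x)$ and $\|w\|_2\le CJ\theta\log^2n$.

For $|t|\le\sqrt A$, comparing sum and integral gives $\hat\kappa(t)=O(A^{-1/2})$. For $\sqrt A\le|t|\le n^{10}$, the derivative tests of van der Corput \cite[Chapters 4 and 5]{Tit} bound $\sum l^{it}$ over any subinterval of $[A,40A]$ by $An^{-\gamma}$, for some $\gamma(\delta)>0$. After decreasing $\gamma$, partial summation gives $\hat\kappa(t)=O(n^{-\gamma})$ for all $|t|\le n^{10}$. For larger $t$, use $\hat\kappa=O(1)$ and $|\hat w(t)|\le2n/|t|$. Plancherel's theorem finishes the proof.
\end{proof}

\subsection{The mass of large classes}

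Put $\eta=\min(\gamma,\delta)/100$ and $T=n^\eta$.

\begin{lem}\label{lem:escape}
Suppose $\cM=\cM(\lambda^0)\ge L^3N$. Let $t^*$ be the first time that $\cM(\lambda^t)>T\cM$ or $h(\lambda^t)>\cM/(L^3N)$. Then $\Pr(t^*\le\log^2n)\ge1/T$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:mass}]
We show by induction on $i$ that $\cM>n/T^i$ implies
\[
\sum_{t\le i\log^2n}E\,h(\lambda^t)\ge\frac{\cM}{TL^3N}.
\]
This is vacuous for $i=0$. If $0<\cM<L^3N$, the term $t=0$ suffices. Otherwise apply Lemma~\ref{lem:escape}. On the event $t^*\le\log^2n$, the terms from $t^*$ on have conditional mean at least $\cM/(L^3N)$, either directly or by induction. Finally take $i=\lceil1/\eta\rceil$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:escape}]
Write $m_s$ for the mass of a class $s$. A \emph{painting} puts amounts $0\le c_s\le m_s$ of paint on the heavy classes, with total at most $\cM$. In a step, the paint of a class is spread evenly over the boxes it produces. Paint in the columns of $\nu^t$ of height $j$ then belongs to class $j$ of $\lambda^{t+1}$. We may discard paint, and we discard all of it at time $t^*$. Call an expected loss of $O(\cM/\sqrt T)$ in one step \emph{negligible}.

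Rows of $\nu^t$ longer than $LN$ come from large classes. So for $t<t^*$ the height $y(x)$ of column $x$ satisfies
\begin{equation}\label{height}
y(x)\le T\cM/x\qquad(x>LN).
\end{equation}
Always discard the paint of $s$ in columns $x<m_s/T^3$. This is negligible, since $s$ produces fewer than $T$ rows on average. By \eqref{height} the rest meets at most $T^4\cM/B$ new classes. Those that are not large hold at most $T^4\cM/L$. Those that are large but not heavy hold at most $\cM/L$, unless $t^*=t+1$. We discard this paint too, so the result is again a painting.

Call a heavy class of part size $j$ and mass $m$ \emph{regular} if $jm\le T^7\cM$.

\medskip\noindent\emph{Step 1: finding regular classes.}
If $t^*>0$, the heavy classes of $\lambda^0$ have mass at least $(1-1/L)\cM$. Paint them completely, and withdraw paint when it is on a regular class. By \eqref{height}, paint leaving an irregular class lands on part size at most $T^4\cM/m<j/T$. So none is left after $\lceil1/\eta\rceil$ steps. Hence, with probability $1-o(1)$, within this time either $t^*$ occurs or the regular classes at some moment have total mass at least $\eta\cM/4$.

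\medskip\noindent\emph{Step 2: spreading the paint.}
Start from such a moment, and put $U_0=\log^{1/5}n$. We claim that with probability at least $n^{-o(1)}$, now or one step later, either $t^*$ has occurred or the regular classes carry a painting with
\begin{equation}\label{spread}
\|c\|_1=\cM/\log^2n,\qquad \|c\|_2\le\|c\|_1/U_0 .
\end{equation}
If no regular class has mass above $\cM/\log n$, paint in proportion to mass.

Otherwise take a regular class with mass $m>\cM/\log n$. Its multiplicity $a$ is at least $N$. Put $r=\lfloor\sqrt{\log n}\rfloor$ and expose its cycles one at a time. Each length is uniform among those still possible. So with probability at least $(c/(r^2\log\log n))^r=n^{-o(1)}$, for each $i\le r$ the $i$th cycle has mark $1$ and length in $(a(i-1)/r^2,ai/r^2]$.

On this event put one unit of paint in each column $x\in[m/(4r),m/(2r)]$. Each new class gets at most $2m/r^2$. By \eqref{height} these classes have part size at most $T^2$, and so mass at most $T^2m\le T^3\cM$. The heavy ones are therefore regular, and the others hold at most $T^2B=o(m/r)$. Scaling down gives \eqref{spread}.

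\medskip\noindent\emph{Step 3: contraction.}
Let $c$ be a painting of regular classes. We construct the next painting $\tilde c$, again on regular classes, with
\begin{equation}\label{contract}
E\|\tilde c\|_2^2\le\tfrac23\|c\|_2^2 .
\end{equation}
Apart from the loss at $t^*$, the expected loss will be at most $\sqrt{U_0}\|c\|_2$ plus a negligible amount.

Discard the cycles with $g>T$ or $l>(1-2/T)a$. This is negligible by \eqref{marks}. Let $y_s(x)$ count the rows of length at least $x$ made by the remaining cycles of $s$. The paint in column $x$ is at most $z(x)=\sum_sc_sy_s(x)/m_s$, and $z$ is constant along each new class.

Cut $[B/T^3,n]$ into strips $[X,X^+)$ with $X^+=(1+1/T)X$. For a painted class $s$, call a mark $g$ \emph{admissible} for the strip if $g\le T$ and $m_s/g\ge X^+$. A remaining cycle that reaches the strip has an admissible mark. Let $u_s$ be the probability of an admissible mark, and put $U=\sum_su_s$. Then $U$ decreases from strip to strip. We discard three more sets of columns.
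\begin{itemize}
\item The strips with $U\le U_0$. Using the $u_s$ of the first such strip, the expected loss is at most $\sum_sc_su_s\le\sqrt{U_0}\|c\|_2$.
\item The strips with $U\le\cM/(T^3X)$. This is negligible, since $Ez(x)\le T(1+\log n)U$.
\item The unbalanced columns, defined next.
\end{itemize}

In a remaining strip put $J=T^7\cM/X$. By regularity, each class with $u_s>0$ has part size at most $J$. So $J/T^{10}\le U\le J\le X/L$. Let $\omega_d$ be the sum of $p_j(g)$ over painted classes $j$ and admissible marks with $j/g=d$. Then $\omega_d\le\log n$ by \eqref{marks}. Apply Lemma~\ref{lem:equi} with $\theta=1/(U\log n)$. For $x\le X^+$, $I(x)$ is the mean number of cycles with admissible mark whose rows have length in $[xe^{-\theta},x)$.

Call column $x$ \emph{balanced} if some real $\tilde x\in(x-1,x]$ has
\[
I(\tilde xe^{-i\theta})\ge(1-1/\log n)\,U\theta\qquad\text{for }0\le i\le\log n\log^2U .
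\]
By Lemma~\ref{lem:equi}, the sum of $1/x$ over the unbalanced columns of a strip is at most $n^{-\gamma}T^{21}$. By \eqref{height}, their paint in all strips is negligible.

Let $\ell(x)$ be the number of columns $x'\le x$ with the same height as column $x$. Let $\ell_{ss'}(x)\ge\ell(x)$ be the same number after deleting the rows made by classes $s$ and $s'$. Suppose $x$ is balanced and $0\le\vartheta\le(\log^2U)/U$. The cycles with admissible mark and rows of length in $[\tilde xe^{-\vartheta},\tilde x)$ have mean number at least $(1-o(1))U\vartheta-o(1)$. Each class contributes at most $\vartheta+O(1/L)=o(1)$ to this mean. By \eqref{void} and independence, the chance of no such cycle outside $s,s'$ is at most $\exp(-(1-o(1))U\vartheta+o(1))$. Summing over $x'$,
\begin{equation}\label{leftgap}
E\,\ell_{ss'}(x)\le(1+o(1))\,x/U .
\end{equation}

Now $\|\tilde c\|_2^2\le2\sum_xz(x)^2\ell(x)$, summed over the remaining columns. Expand the square. Since $\ell_{ss'}$ is independent of $y_s$ and $y_{s'}$,
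\[
E\|\tilde c\|_2^2\le(1+o(1))\sum_x\frac{2x}{U}\Big[\sum_s\frac{c_s^2}{m_s^2}E\,y_s(x)^2+\big(Ez(x)\big)^2\Big].
\]
We have $xy_s(x)\le m_s$ and $\sum_xy_s(x)\le m_s$. So the first term contributes $O(\|c\|_2^2/U_0)$.

For the second, $Ey_s(x)\le\sum_gp_j(g)\,g\,(\log(m_s/gx)+1/L)$, summed over admissible $g$. By Cauchy--Schwarz,
\[
\frac{(Ez(x))^2}{U}\le\sum_sc_s^2\sum_gp_j(g)\frac{g^2}{m_s^2}\Big(\log\frac{m_s}{gx}+\frac1L\Big)^2 .
\]
Multiply by $2x$ and sum over $x\le m_s/g$. Since $\int_0^12u\log^2u\,du=1/2$, this contributes at most $(\frac12+o(1))\|c\|_2^2$. That proves \eqref{contract}.

It remains to keep the classes regular. By \eqref{leftgap} and Markov's inequality, the paint in columns with $\ell(x)>Tx/U$ is negligible. Any other column in a class of width above $T^2x/U$ lies in the first $1/T$ of that class, so the paint there is negligible too. Discard both. A class that still has paint contains a column $x$ for which its width is at most $T^2x/U\le T^5x^2/\cM$. By \eqref{height}, its part size times its mass is at most $(T\cM/x)^2\cdot T^5x^2/\cM=T^7\cM$.

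\medskip\noindent\emph{Conclusion.}
Start Step 3 from \eqref{spread} and repeat it $\lceil20\log n\rceil$ times. By \eqref{contract} and Cauchy--Schwarz, the expected paint left is $o(\|c\|_1)$. The expected losses other than the one at $t^*$ total $O(\sqrt{U_0}\|c\|_2)+o(\|c\|_1)=o(\|c\|_1)$. So $t^*$ occurs during these steps with probability $1-o(1)$. With Steps 1 and 2, $\Pr(t^*\le\log^2n)\ge n^{-o(1)}\ge1/T$.
\end{proof}

\section{Building Moves}\label{sec5}

\subsection{Introduction}

Fix a probability $\mu$ on $\cP_n$ and write $\cE=\cE(\mu)$. Since $\cE(\mu')=\cE$, each result below also holds with rows and columns exchanged.

\begin{defn}
A collection of moves is \emph{controlled} if $G(F)\lesssim\cE$ for every family $F$ drawn from it.
\end{defn}

This section begins with row moves and ends with a large collection of neutral vectors. Row moves with moderate $l$ cannot change the large prime factors of a row length. Section~\ref{sec53} removes this obstruction by using columns.

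\begin{lem}\label{lem:row}
Row moves with moderate $l$ are controlled. More generally, take moves of $\rho_{x,l_x}$ for distinct $x$, with the $l_x$ independent and $\Pr(l_x=l)\lesssim1/l$. Then the largest $G(F)$ over families $F$ among these moves has mean $\lesssim\cE$.
\end{lem}

\begin{proof}
By (B1) and (E1), it suffices to treat the moves lying in one graph of Section~\ref{sec3}. These form a family. Keep each independently with probability $L^{-C}$. The result can be coupled inside the random family that defines $\Gamma$. Now use (B2) and (E1).
\end{proof}

\subsection{A supply of rows}

Let $M\ge L^3$ be moderate and put $W=M^{100}$. Call a site $x$ \emph{good} if $a_x\le W$ and, for all $l,l'\le M$:
\begin{itemize}
\item each residue class modulo $l$ contains a row length in $[x,x+W]$;
\item some multiple $z$ of $l'$ in $[x/l,(x+W)/l]$ has $a_z\ge l$.
\end{itemize}
Otherwise $x$ is \emph{bad}. A good \emph{column site} is a good site of $\lambda'$.

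\begin{lem}\label{lem:good}
The expected number of bad sites with $x,\lambda'_x\ge N/(10M)$ is $\lesssim\cE$.
\end{lem}

\begin{proof}
Let $F$ be a family. Suppose that, on each cube, at most $n$ events $A_i$ depend on disjoint sets of bits and have uniform probability at most $n^{-100}$. The variational formula applied to $\sum_i1_{A_i}$ gives
\begin{equation}\label{rare}
\sum_i\mu(A_i)\le G(F)+n^{-90}.
\end{equation}
For fixed $l$ the moves of $\rho_{z,l}$ form four families, according to the parity of $\lfloor\log_lz\rfloor$ and the choice of matching. If $a_z\ge l$ or $a_{lz}\ge1$, then $\rho_{z,l}$ gives a bit of one of them.

Consider intervals $I\subset[N/(20M),n]$ of length at most $W^2$, and $r\ge M^{20}$. We claim the following, apart from exceptional intervals whose expected number is $\lesssim\cE$.
\begin{enumerate}
\item[(i)] If $r$ sites of $I$ have $a_z\ge2$, the heights $\lambda'_z$, $z\in I$, take at least $\sqrt r$ values in each class modulo $3$.
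\item[(ii)] If $r$ multiples of $3$ in $I$ are row lengths, the same holds for every modulus up to $M^2$.
\item[(iii)] If $l,l'\le M$ and $r$ multiples of $ll'$ in $I$ are row lengths, then $a_{z/l}\ge l$ for some multiple $z$ of $ll'$ in $I$.
\end{enumerate}
In each case one of the four families has at least $r/4$ relevant bits. Under the uniform law on its cube, these give independent fair increments to the heights, of size $2$ in (i) and size $1$ in (ii). A run of $M^5$ increments ends at a new height in a prescribed class with conditional probability at least $1/(3M^2)$. In (iii), each bit gives $a_{z/l}\ge l$ with probability at least $1/2$. So each conclusion fails with probability at most $n^{-100}$. It depends only on the bits meeting $I$. Split the events into a moderate number of groups using disjoint bits. Then \eqref{rare} and Lemma~\ref{lem:row} prove the claim.

Now set aside each $x$ for which $[x,x+W]$ contains the length of a heavy class of rows, or a column of height at least $N/(20M)$ in a heavy class of $\lambda'$. There are $\lesssim\Phi$ such $x$. For the others, all row and column multiplicities along this stretch of the boundary are at most $M^2$. So $[x,x+W]$ contains at least $M^{97}$ row lengths.

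If $M^{96}$ of them are repeated, (i) gives $M^{48}$ heights divisible by $3$. If not, successive heights nearly always differ by $1$, and the same is true. Apply (ii) to $\lambda'$ and the interval $(\lambda'_{x+W+1},\lambda'_x]$. It gives $M^{23}$ row lengths in $[x,x+W]$ in each class, for each modulus up to $M^2$. By (iii), $x$ is good. Each exceptional interval affects at most $W+1$ values of $x$.
\end{proof}

Call $X\in[X_0,B]$ \emph{tall} if, $\mu$-almost surely, $\lambda'_X\ge N/M$ or $\Phi\ge N/M^3$. This persists when $M$ increases. For tall $X$, the expected number of bad sites in $[N/M,X]$ is $\lesssim\cE$.

The value $X_0$ is always tall. Indeed, if $\lambda'_{X_0}<X_0$, each box is in a row or a column shorter than $X_0$. Classes that are not heavy hold at most $2X_0B=2n/L$ of these boxes. So
\begin{equation}\label{square}
\lambda'_{X_0}\ge X_0\quad\text{or}\quad\Phi\ge N/2 .
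\end{equation}

\subsection{Moving a box a short way}\label{sec53}

The \emph{box move} $\beta_{x,x'}=e_{x+1}-e_x-e_{x'+1}+e_{x'}$ takes a box from a row of length $x'+1$ and gives it to a row of length $x$.

\begin{lem}\label{lem:local}
If $X$ is tall, the box moves with $N/M\le x,x'\le X+M$ and $|x-x'|\le M$ are controlled.
\end{lem}

\begin{proof}
Fix a family of such moves. For a bit $\beta_{x,x'}$ put $y=\lambda'_x$. Call the bit \emph{clean} at a state if $\Phi<N/M^3$, all sites within $W^4$ of $x$, $x/2$, $x/3$ are good, and all column sites within $W^4$ of $y$, $y/2$ are good.

When $\Phi<N/M^3$, any $W^5$ sites above $N/(10M)$ carry $o(N/M)$ rows, and likewise for columns. So Lemma~\ref{lem:good} applies to all the sites just named. Each bit has a row of length within $M+1$ of $x$, so only $O(M)$ bits share a value of $y$. Hence the expected number of unclean bits is $\lesssim\cE$.

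\medskip\noindent\emph{The path for a clean bit.}
A \emph{row dipole} is a vector $\rho_{i,l}-\rho_{i',l}$ with $l\in\{2,3\}$. It changes one row from length $li$ to $li'$, and a \emph{bundle} of $l$ rows from length $i'$ to $i$. A \emph{column dipole} is the same for $\lambda'$, with $l=2$.

Put $y_1=\lambda'_{x+3W}$ and $y_2=\lambda'_{x-3W}$, so that $y_2-y_1\le6W^2$. There is a column of even height $2k$ just below $y_1$. There are two columns of a height $k'$ with $2k'$ just above $y_2$. Here ``just'' means strictly, and within $W+1$. The corresponding column dipole lengthens by one all rows of rank in $(2k,2k']$. Exchanging the two sides shortens these rows by one. Call these operations \emph{shifts}.

A shift also changes the rows of rank between $k$ and $k'$, which are not otherwise used. It does not change rows of length near $x/2$ or $x/3$. A row dipole with $li,li'$ within $2W$ of $x$ changes only heights in $[y_1,y_2]$ and heights above $y_2+W+1$. So a shift can be undone after such a dipole.

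Suppose $l\in\{2,3\}$ divides both $x$ and $x'$. There is a bundle at some $i_0\in[x/l,(x+W)/l]$. Make these five steps.
\begin{center}
\begin{tabular}{lccc}
&first row&second row&bundle\\\hline
start&$x$&$x'+1$&$i_0$\\
row dipole&$li_0$&$x'+1$&$x/l$\\
shift down&$li_0-1$&$x'$&$x/l$\\
row dipole&$li_0-1$&$x$&$x'/l$\\
undo the shift&$li_0$&$x+1$&$x'/l$\\
row dipole&$x'$&$x+1$&$i_0$
\end{tabular}
\end{center}
The net effect is $\beta_{x,x'}$.

If $x$ and $x'$ are both odd, take $l=2$. Send the row $x'+1$ to $2i_0$, shift up, send the other row from $x+1$ to $x'+1$, undo the shift, and send $2i_0$ to $x+1$. If the parities differ, pass the box through two further rows in $[x+2M,x+2M+W]$, with lengths $0$ and $3$ modulo $6$. The transfer between these two uses $l=3$, and the other two transfers use $l=2$.

\medskip\noindent\emph{Running the paths in parallel.}
Encode the boundary of $\lambda$ as a word of horizontal and vertical steps, with the point $(x,y)$ at position $x-y$. Cut the positions into \emph{windows} of length $W^6$, with a uniform random offset. The \emph{frame} records the endpoints of the boundary in each window. Given the frame, use the words in the windows as coordinates.

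A site $z$ is \emph{inside} a window if the horizontal steps $z$ and $z+1$ are in it, and similarly for column sites. Consider dipoles with $i,i'$ inside one window and $li,li'$ inside another. Such a dipole preserves the frame and is a move supported on these two windows.

Choose any family of these dipoles for each frame. We claim that the resulting decomposition has $G\lesssim\cE$. By (B1) we may assume they are all row dipoles. Let each site pick at random one of the at most eight row moves with $l\le3$ that involve it. The moves picked by both their sites form a family. With probability at least $8^{-4}$, it contains the two moves that make up a given dipole bit. Now (B2), (E1) and Lemma~\ref{lem:row} prove the claim.

Return to the box moves. Discard the bits that are unclean at every vertex of their cube. For each other bit choose a clean vertex. Mark the positions there of the horizontal steps $x$, $\lfloor x/2\rfloor$, $\lfloor x/3\rfloor$ and the vertical step $\lfloor y/2\rfloor$. Within a cube each row length and column height varies by at most one. So at every clean vertex, the path changes the word only within $2W^4$ of these positions. Keep the bit if all four are at distance at least $W^5$ from the ends of their windows. This has probability at least $1/2$, so by (B2) it suffices to treat the kept bits. They preserve the frame.

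Fix a frame. Assign to $\beta_{x,x'}$ the windows of the three horizontal steps. Also assign it the window of the vertical step $\lfloor y/2\rfloor$, for every vertical step $y$ in the window of $x$. Each move gets a moderate number of windows, and each window is assigned a moderate number of times. So the family splits into a moderate number of subfamilies with disjoint assignments.

Apply Lemma~\ref{lem:compare} to each, listing all dipoles in the assigned windows. A pair is valid if a path as above exists in these windows, so clean bits are valid. A path is determined by one of its states, a step number and $O(1)$ sites in these windows. Hence each configuration lies on a moderate number of paths. Sum over frames and use the claim.
\end{proof}

\subsection{Moving a box a long way}\label{sec54}

From now on the coordinates are again the multiplicities. Paths will use extra rows, called \emph{helpers}, that end at their original lengths. To avoid overcrowding we route through random points, as in Valiant's scheme \cite{Val}.

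Give each move $\sigma$ of a family an independent random route, using a moderate set $S_\sigma$ of sites. Suppose $\sum_\sigma\Pr(z\in S_\sigma)$ is moderate for each $z$. By Chernoff's bound, with probability $1-o(1)$ each site lies in a moderate number of the $S_\sigma$. The family then splits into a moderate number of subfamilies to which Lemma~\ref{lem:compare} applies. In our routes, helpers can be missing only if $S_\sigma$ contains a bad site below a tall value. So the expected number of invalid bits is $\lesssim\cE$.

We check the condition on $\sum_\sigma\Pr(z\in S_\sigma)$ by showing that routes have the following form.
\begin{quote}
$(*)$ Every site used is within a moderate distance of a point $x\varphi(\xi)$. Here $x$ is an integer, and each integer serves as $x$ a moderate expected number of times. Given $x$, the vector $\xi$ has moderate density on a fixed set of moderate volume. The function $\varphi$ is from a fixed moderate list and has values in $[L^{-C},L^C]$.
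\end{quote}
This suffices: for fixed $\xi$ and $\varphi$, only a moderate number of integers $x$ put $x\varphi(\xi)$ near $z$.

\begin{lem}\label{lem:far}
If $X$ is tall, all box moves with $N/M\le x,x'\le X$ are controlled.
\end{lem}

\begin{proof}
For real $u$, let the symbol $\ang u$ stand for one extra box on a helper near $u$. Put $d_l(u)=\ang u-\ang{u/l}$. Allow two steps on integer combinations of symbols:
\[
\text{add }\ang u-\ang{u'}\text{ with }|u/u'-1|\le1/n;\qquad\text{add }\pm l\,d_l(u)\text{ with $l$ moderate}.
\]
Let $z,z'\in[N/M,X]$. We claim that a moderate number of steps leads from $\ang z$ to $\ang{z'}$. At most ten symbols will be present at a time, all in $[N/L^C,\max(z,z')+1]$. The ratios of the symbols to $z$ will depend only on $z'/z$.

Let $\nabla$ be the forward difference. For $k\ge2$, $|\nabla^kf(L)|\asymp_kL^{-k}$ when $f(b)=\log(1+lb)$, and $|\nabla^kf(L)|\asymp_kL^{1-k}$ when $f(b)=b\log b$. Expand the logarithm of a ratio in $[L^{-C},L^C]$ greedily in these numbers, for $2\le k\le k_0=O_\delta(1)$. Up to a factor $1+O(n^{-2})$, this writes the ratio in either of the forms
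\begin{equation}\label{twoforms}
\prod_{i\le k_0}\big(1+l(L+i)\big)^{k_i},\qquad\prod_{i\le k_0}(L+i)^{(L+i)k_i},\qquad |k_i|\le L^4 .
\end{equation}

If $l,l'$ are coprime, then $d_l(u)-d_l(u/l')=d_{l'}(u)-d_{l'}(u/l)$. We can add both $l$ times and $l'$ times this combination, so we can add it once. Thus $d_l(u)$ can be exchanged for $d_l(u/l')$. By the first form in \eqref{twoforms}, $d_l(u)$ can be exchanged for $d_l(z)$, for any $u$ in our range. To stay in range, multiply whenever this does not pass the upper limit, and otherwise divide.

Now walk from $z$ to $z'$ by the second form, one factor $l=L+i$ at a time. Each factor leaves behind a term $\pm d_l(u)$, which we exchange for $\pm d_l(z)$. When all factors $l$ have been used, the coefficient of $d_l(z)$ is a multiple of $l$, and we remove it. Insert factors $2^{\pm1}$ to stay in range, and cancel them at the end. Their terms $\pm d_2(z)$ sum to zero. This proves the claim.

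Next we carry out the steps. A symbol with coefficient $k$ is a helper lengthened by $k$. The first step is a short box move. For the second, take one more helper near $u$. Shorten it to a multiple of $l$, lending the remainder to the helper of $\ang u$. Cut it into $l$ pieces. Let each piece take a box from the helper of $\ang{u/l}$, and rejoin the pieces. Give the $l$ extra boxes to the helper of $\ang u$ and take back the remainder.

All of this uses row moves with moderate $l$ and short box moves. These are controlled by Lemmas~\ref{lem:row} and \ref{lem:local}. Here we first increase $M$ so that Lemma~\ref{lem:good} supplies helpers within a moderate distance below each symbol. We then increase it again to cover the distances in Lemma~\ref{lem:local}.

To make $\beta_{x,x'}$, choose $\zeta$ uniformly in $[X_0/4,X_0/2]$. Hand the box to a helper near $x'$, pass from $\ang{x'}$ to $\ang\zeta$ to $\ang x$, and hand it to the row $x$. Condition $(*)$ holds with $\xi=\log(\zeta/x)$ or $\log(\zeta/x')$. The start of a path is determined by its current state, the step number and the original lengths of the $O(1)$ helpers in use. So each configuration lies on a moderate number of paths, and Lemma~\ref{lem:compare} applies.
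\end{proof}

\subsection{Adding rows together}

The next task is to join two rows of unrelated lengths. Work in the group ring of the multiplicative group of positive reals, with basis symbols $[z]$. The \emph{elementary relations} are
\[
[lz]-l[z]\quad(l\text{ a moderate integer}),\qquad [z]-[z']\quad(|z/z'-1|\le1/n),
\]
with all symbols in $[L^{-C},L^C]$. Write $A\sim A'$ if $A-A'$ is a signed sum of a moderate number of them.

\begin{lem}\label{lem:add}
If $u,v\in[L^{-C},L^C]$, then $[u]+[v]\sim[u+v]$. Also, a chain of $O_\delta(1)$ elementary relations links the symbols $[u]$ and $[v]$.
\end{lem}

\begin{proof}
Call a moderate positive integer a \emph{letter}. For any fixed $A$, the number $u$ is within $n^{-A}$ of a product $\tilde u$ of $O_{\delta,A}(1)$ ratios of letters. The first ratio approximates $u$ within a factor $1+1/L$. The others have the form $(1+1/b)^{\pm1}$ and are chosen as follows. The numbers
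\[
|\nabla^k\log b|=(k-1)!\,b^{-k}\big(1+O_k(1/b)\big),\qquad k\ge1,\quad L\le b\le L^3,
\]
come within a factor $1+O_{\delta,A}(1/L)$ of every number in $[n^{-A-1},1/L]$. So each use of one shrinks the error in $\log u$ by a factor $O_{\delta,A}(1/L)$. Following these factors from $[1]$ gives the chain in the second claim.

For a letter $b$ put $\chi_b=[1+1/b]-[1]$. Then $\chi_b\sim[1/b]$, so $b\chi_b\sim[1]$ and $[a/b]\sim a\chi_b$. Take $s=O_\delta(1)$ letters $b_1,\dots,b_s$, and a multiple $r$ of $1/(b_1\cdots b_s)$ with $|r|$ moderate. Write $r$ in mixed radix and copy its digits:
\[
r=\sum_{i=0}^s\frac{d_i}{b_1\cdots b_i}\quad(0\le d_i<b_i\text{ for }i\ge1),\qquad\{r\}=\sum_{i=0}^sd_i\,\chi_{b_1}\cdots\chi_{b_i}.
\]
Each product of $\chi$'s has $O_\delta(1)$ terms, with symbols between $1$ and $2^s$. Any sum of this form with moderate integer digits can be reduced to the expansion of its value by carrying, using $b\chi_b\sim[1]$.

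Appending a letter does not change $\{r\}$. Exchanging $b_i$ and $b_{i+1}$ changes it only up to $\sim$: move digit $i$ into place $i+1$ and carry again. So the list of letters is immaterial. Carrying also gives $\{r\}+\{r'\}\sim\{r+r'\}$. Putting $b$ at the front of the list gives $[a/b]\{r\}\sim\{ra/b\}$. Each of these operations starts from moderate digits, and we use $O_\delta(1)$ of them, so their costs add to a moderate total.

In particular $[u]\sim\{\tilde u\}$. It remains to show $\{r\}\sim0$ for $r=\tilde u+\tilde v-\widetilde{u+v}$, which has $|r|\le3n^{-A}$.

Take $k=\lceil2/\delta\rceil$ and write $\varrho(b)=\exp(\nabla^k\log b)=f_1(b)/f_2(b)$, where each $f_i$ is a product of factors $b+j$. For $b\ge L$ we have $|\varrho(b)-1|\le1/n$. So if $|y|\le1$ has a product of $O_\delta(1)$ letters as denominator, then
\[
\{y\}\sim[\varrho(b)]\{y\}\sim\{\varrho(b)y\},\qquad\text{and hence}\qquad\{(\varrho(b)-1)y\}\sim0 .
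\]
The polynomial $f_1-f_2$ is nonzero, say of degree $d$. Its $d$th difference is a nonzero integer $c_0=O_\delta(1)$, and $|c_0|$ is a letter. Therefore
\[
1=\sum_{i=0}^dY_i\big(\varrho(L+i)-1\big),\qquad Y_i\in c_0^{-1}\bbz,\quad|Y_i|\le n^{O_\delta(1)}.
\]
Choose $A$ so large that $|rY_i|\le1$. Taking $y=rY_i$ and summing gives $\{r\}\sim0$.
\end{proof}

\begin{prop}\label{prop:neutral}
Let $X_0\le X\le10B$. Suppose that, for each moderate $M$, the box moves in $[N/M,X]$ are controlled. Then so are the neutral vectors $v$ with support of moderate size in $[1,X/10]$ and $\sum_xx|v_x|\lesssim N$.
\end{prop}

\begin{proof}
Choose $\zeta_1,\zeta_2$ independently and uniformly in $[X_0/4,X_0/2]$. Take three helpers off the support of $v$: a \emph{store} near $\zeta_1$, and a \emph{stock} and a \emph{sink} near $\zeta_2$. The sink supplies or absorbs single boxes whenever a length must be rounded. Begin by rounding the store to $\lfloor\zeta_1\rfloor$.

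We first merge a row of length $x\in[X_0/100,X]$ into the store. Suppose the store has length $\lfloor u\rfloor$, with $X_0/20\le u\le X-x$. Use Lemma~\ref{lem:add} for $[u/x]+[1]\sim[u/x+1]$, and for chains from $[\zeta_2/x]$ to each symbol in this derivation. Let the moderate number $\Lambda$ bound the number of relations, their integers $l$, and all symbols and their reciprocals. Put $k=\Lambda^{10}$.

Represent $[z]$ by a row of length $\lfloor zx/k\rfloor$. An elementary relation is then at most one row move, together with rounding. Cut the row $x$, the store and the stock into $k$ pieces each. Send $k/(2\Lambda)$ pieces of stock along the chain to each symbol of the derivation. Each link leaves behind symbols of total value at most $\Lambda^2$, so at least $\Lambda^2$ rows arrive. With these in place the derivation never makes a multiplicity negative. Run it $k$ times, return the stock, and rejoin the pieces. The store now has length $\lfloor u+x\rfloor$. Running this backwards releases a row from the store.

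Next let $x\le X_0/100$, and consider a batch of $t$ rows of length $x$ with $tx\le X_0/100$. Choose an integer $l$ uniformly in $[X_0/(50x),X_0/(10x)]$. Release a row $lx$, cut it into $l$ pieces, join $l+t$ rows of length $x$, and merge the result into the store. This absorbs the batch. The two random row moves are covered by Lemma~\ref{lem:row}.

Split $v$ into a moderate number of single rows and batches, each of mass at most $X/10$. Release a positive piece when enough net mass has been absorbed to pay for it, and otherwise absorb a negative piece. The store stays in $[X_0/20,X]$. At the end, return it to its original length. By conservation of mass the sink is restored too.

The path is fixed by the random choices and the original lengths of the three helpers. So each configuration lies on a moderate number of paths. Condition $(*)$ holds with $x$ the length being merged or released and $\xi=(\log(u/x),\log(\zeta_2/x))$. For this, note that $u-\zeta_1$ does not depend on $\zeta_1,\zeta_2$, and that a given length $z$ is a multiple of only $\tau(z)$ sites. By Markov's inequality, some choice of the routes satisfies both the bound on crowding and the bound of Lemma~\ref{lem:row}. Apply Lemma~\ref{lem:compare}.
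\end{proof}

\section{From Moves to the Uniform Distribution}\label{sec6}

This section proves Theorem~\ref{thm:static}. Write $G_Y$ for $G$ of the decomposition of $\cP_n$ that fixes $a_x$ for all $x\notin Y$. We bound $G_Y$ for sets $Y$ of size $N/L^C$ by turning their sites into identical coordinates. We then combine these bounds.

\subsection{Identical coordinates}

Let $k\le n$ be a power of two. Let $\cS$ decompose $\{u\in\bbn^k:\sum_i u_i\le n^2\}$ by the total sum. For a perfect matching $\mathfrak m$ of the coordinates, let $\cS_{\mathfrak m}$ decompose it by the pair sums. Put
\[
\psi(u)=\frac1N\sum_{u_i>2B}u_i+k\,1\Big\{\sum_{u_i\le2B}u_i<kN/L^{10}\Big\}.
\]

\begin{lem}\label{lem:kmp}
For any probability on this set and $\mathfrak m$ uniform, $G(\cS)\lesssim E\,G(\cS_{\mathfrak m})+E\psi+n^{-20}$.
\end{lem}

Resampling in $\cS_{\mathfrak m}$ is the parallel form of the Kipnis--Marchioro--Presutti chain \cite{KMP}. Its mixing time is bounded in \cite{Chen}. We need only its spectral gap, which follows from the usual proportional coupling \cite{Smi}.

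\begin{proof}
On the probability simplex, split the sum of each matched pair in a uniform random proportion. Couple two copies by using the same matching and proportions. If their difference is $d$, the new difference has mean squared norm $\frac23E\sum_{\{i,j\}\in\mathfrak m}(d_i+d_j)^2\le\frac23\|d\|^2$.

The map $f\mapsto\tilde f(p)=Ef(\mathrm{Multinomial}(m,p))$ is injective. It intertwines the discrete and continuous chains, since a binomial with uniform parameter is uniform. Comparing Lipschitz constants, every nonconstant eigenfunction has eigenvalue at most $\sqrt{2/3}$. With (E3), each cell $S$ of $\cS$ satisfies
\begin{equation}\label{gap}
V_S\le6\,E\,G(\cS_{\mathfrak m}|_S).
\end{equation}

Order the coordinates at random. Let $\cS^{(r)}$ fix the sums of consecutive blocks of size $r$, for $r=1,2,4,\dots,k$. Then $G(\cS)=\sum_{r<k}[G(\cS^{(2r)})-G(\cS^{(r)})]$.

Consider a block of size $2r$ and sum $m$, with halves of sums $m_1,m_2$. Let $p(m_1)$ be the law of the split under the uniform measure. By \eqref{flogf}, for any $\kappa\ge1$ and any measure on this block's cell $S$, the relative entropy of the split is at most
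\[
6\kappa V_S+E\big[\log(1/p(m_1));\ p(m_1)<e^{-\kappa}\big].
\]
Here we used that Hellinger distance decreases on passing to the split. Apply \eqref{gap} to each block, and then (E4). A matching chosen uniformly within random blocks is uniform. So, on average over the ordering,
\begin{equation}\label{level}
G(\cS^{(2r)})-G(\cS^{(r)})\le36\kappa\,E\,G(\cS_{\mathfrak m})+E\sum_{\text{blocks}}\log(1/p)\,1\{p<e^{-\kappa}\}.
\end{equation}

Always $\log(1/p)\le5r\log n$. Also $\log\binom{m+r-1}{r-1}$ has second derivative in $[-r/m^2,0]$, so
\[
\log(1/p)\le\log(m+1)+\frac{r(m_1-m_2)^2}{\min(m_1,m_2)^2}.
\]
Fix $u$. If the indicator in $\psi$ is $1$, use the first bound. Otherwise let $r\ge L^{30}$ and use Hoeffding's inequality for the random ordering. Except with probability $n^{-50}$, the coordinates at most $2B$ give each half a sum of at least $rN/(2L^{10})$, and these sums differ by at most $B\sqrt r\log n$.

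Let $w$ be the sum of the other coordinates in the block. Use the second bound when $r\ge L^{30}$ and $w\le rN$, and the first otherwise. In all cases $\log(1/p)\le\kappa(1+w/N)$ for a moderate $\kappa$. With this $\kappa$, only blocks with $w>2B$ contribute to the last sum in \eqref{level}, which is therefore $\lesssim E\psi+n^{-20}$. Sum over $r$.
\end{proof}

\subsection{Counters}

The identity $\frac1{1-q^x}\cdot\frac{1-q^x}{1-q}=\frac1{1-q}$ says that site $x$, together with a counter taking values in $[0,x)$, behaves like site $1$. We build the counters from short rows.

\begin{prop}\label{prop:sparse}
There is a power of two $R\ge N/L^C$, depending only on $n$ and $\delta$, with the following property. If the conclusion of Proposition~\ref{prop:neutral} holds for $X$, then $G_Y\lesssim\cE$ for all $Y\subset[1,X/10]$ with $|Y|\le R$.
\end{prop}

\begin{proof}
Put $k=1+\lfloor1/(14\delta)\rfloor$ and fix a prime $p>k$. Choose a primitive root $\Lambda$ modulo $p$ with $X_0/100\le\Lambda^{k-1}\le X_0/50$. Then $L^6\le\Lambda\le L^8$. Use Lemma~\ref{lem:good} with $M=L^9$, and take $R\asymp X_0/(L^{10}W)$. By (E1), enlarge $Y$ to $2R$ sites that include $R$ consecutive sites near $X_0/20$.

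For each $x\in Y$ choose an interval $I_x$ of length $W$ in $[X_0/(2k\Lambda),X_0/(k\Lambda)]$. Require the sets $I_x+\{0,1,\Lambda,\dots,\Lambda^{k-1}\}$ to avoid each other and $Y$. A greedy choice works, since only $O(k^2WR)$ positions are ever forbidden. Each multiple $z$ of $p$ in $I_x$ is a \emph{hub}, with \emph{satellites} $z+\Lambda^i$, $0\le i<k$. Residues modulo $p$ show that all these sites are distinct.

For a hub $z$, let $d_i\in[0,\Lambda)$ be $a_{z+\Lambda^i}$ modulo $\Lambda$, and put $c_z=\sum_id_i\Lambda^i$. Change the digits $d_i$ by moving rows between the hub and its satellites. Then the mass changes by exactly the change in $c_z$. Call the hub \emph{usable} if
\[
a_z+\sum_id_i\ge k\Lambda\qquad\text{and}\qquad x\lfloor c_z/x\rfloor+x\le\Lambda^k .
\]
For a usable hub, $c_z\bmod x$ can be set to any value while keeping $\lfloor c_z/x\rfloor$, and the hub stays usable.

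With $z$ the first usable hub in $I_x$, put $u_x=xa_x+(c_z\bmod x)$. If there is none, put $u_x=xa_x$ and say that $x$ \emph{fails}. A hub violating the second condition has $d_{k-1}\ge\Lambda/2-1$, so its last satellite is heavy. Thus failure requires a heavy satellite or that $k\Lambda\min I_x$ be bad. The expected number of failures is $\lesssim\cE$.

Condition on all data other than $(u_x)_{x\in Y}$. The sum of the $u_x$ is then fixed, and $u$ determines the state. The cells defining $G_Y$ map to disjoint subsets of a cell of $\cS$. So $G_Y$ is at most the average of $G(\cS)$, and we apply Lemma~\ref{lem:kmp}.

First, $\psi\lesssim\Phi$. If $u_x>2B$, then class $x$ is heavy and $u_x\le2xa_x$. For the indicator, suppose $\Phi<R/L^9$. By \eqref{square}, the $R$ consecutive columns have height at least $X_0$. At most $R/2$ of them are in heavy classes, and the others have multiplicity at most $L^5$. So these sites contain at least $R/(4L^5)$ row classes that are not heavy, and the indicator vanishes.

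Second, $G(\cS_{\mathfrak m})\lesssim\cE$ on average, for each fixed $\mathfrak m$. By (E2), discard the pairs with a failed member or with sum above $4B$, at a cost $O(\log n)$ each. For any other pair, the cell is an interval $S$ of values of one coordinate, all realized by partitions. Binary expansion and (E3) give
\[
\Ent_S\le C\log^2n\sum_i\sum_{u,\,u+2^i\in S}\Ent_{\{u,u+2^i\}}.
\]
A transfer of $2^i$ adds a neutral vector covered by Proposition~\ref{prop:neutral}. This vector is determined by $i$, the two hubs and $O(k)$ carries. So it comes from a moderate list depending only on the pair. Lists for different pairs have disjoint supports. As in Lemma~\ref{lem:compare}, (E4) and (E1) bound $G(\cS_{\mathfrak m})$ by a moderate multiple of a moderate sum of $G$'s of controlled families.
\end{proof}

\subsection{Long rows}

\begin{prop}\label{prop:all}
For $Y\subset[1,B]$ with $|Y|\le R$, we have $G_Y\lesssim\cE+1$. If $D(\mu)$ is moderate, then $G_Y\lesssim\cE+n^{-1/4}$.
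\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:far} and Propositions~\ref{prop:neutral} and \ref{prop:sparse} to columns, with $X=X_0$ and $Y=[1,R]$. They show that the decomposition fixing all but the $R$ longest rows has $G\lesssim\cE$.

Put $\ell=R/L^6$. Call $X\in[X_0,B]$ a \emph{junction} of $\lambda$ if $\lambda'_X\ge R/4$ and $\lambda'_{X-\ell}\le R$. Suppose first that one $X$ is a junction almost surely. Then $X$ is tall, so box moves in $[N/M,X]$ are controlled. Box moves above $X-\ell$ involve only the $R$ longest rows, so they are controlled by (E1).

Any box move in $[N/M,10B]$ is the sum of two moves of these kinds, through a helper near a uniform point of $[X-\ell/2,X-\ell/4]$. The routing argument of Section~\ref{sec54} shows that these moves are all controlled. Propositions~\ref{prop:neutral} and \ref{prop:sparse}, with $10B$ in place of $X$, give $G_Y\lesssim\cE$.

If $\Phi<R/L^4$, the largest $X$ with $\lambda'_X\ge R/4$ is a junction. It is at least $X_0$ by \eqref{square}, and at most $B$. The rows with length in $[X-\ell,X]$ number at most $2(\ell+1)L^5+2L^3\Phi<R/2$. So a measure on states with no junction has $G_Y\le R\log(n+1)\lesssim E\Phi$.

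Choose $x_0$ with $R/2\le E_Q\lambda'_{x_0}\le R/2+1$. By Chernoff's bound, $x_0$ is a junction except with $\pi$-probability $e^{-cR}$. Let $\Theta=x_0$ if it is a junction. Otherwise let $\Theta$ be the least junction, or $0$ if there is none. Apply the above to $\mu$ conditioned on $\Theta$. By (E1),
\[
G_Y\lesssim\cE+H(\Theta).
\]
Always $H(\Theta)\le\log n$. If $D(\mu)$ is moderate, then $\mu(\Theta\ne x_0)\le(D(\mu)+1)/(cR)$, and so $H(\Theta)\le n^{-1/4}$.
\end{proof}

\subsection{Combining the blocks}

\begin{proof}[Proof of Theorem~\ref{thm:static}(a)]
Color the sites of $[2,B]$ independently with $s=\lceil2B/R\rceil$ colors. Let $Y$ run over the color classes, each with site $1$ added. Since $Q$ is a product, $D(\mu)\le D(\mu\|Q)$ is at most the sum of the conditional divergences of the $a_Y$ and of $(a_x)_{x>B}$, each given all other coordinates. The last of these is at most $C\,E\Phi+1$. The term for $Y$ is $O(N)$, and it equals
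\[
G_Y-E_\mu\log Q\big(m_Y=m_Y(\lambda)\big).
\]

Fix $\lambda$ and put $m=m_Y(\lambda)$. By Hoeffding's inequality, except with probability $n^{-10}$ over the coloring,
\[
|Y|\le R,\qquad|Y\cap[N,2N]|\ge\frac N{2s},\qquad w:=|m-E_Qm_Y|\le2N\Phi+L^4N^{3/2}.
\]
By Proposition~\ref{prop:all}, it suffices to show that then $-\log Q(m_Y=m)\lesssim\Phi+1$.

If $w\ge cN^2/s$, then $N\lesssim\Phi$ and the bound $O(N)$ suffices. Otherwise, note that $\var m_Y\ge cN^3/s$ for all parameters in $[\alpha/2,2\alpha]$. So changing $\alpha$ by $O(sw/N^3)$ gives a measure $\tilde Q$ under which $m_Y$ has mean $m$, and
\[
Q(m_Y=m)\ge\tilde Q(m_Y=m)\,e^{-Csw^2/N^3}.
\]
The exponent is $\lesssim\Phi+1$ in size.

Each summand $xa_x$ has third absolute central moment at most $CB$ times its variance. By the Berry--Esseen theorem, $m_Y-a_1$ lies in $[m-C'B,m]$ with $\tilde Q$-probability at least $1/n$, for a large constant $C'$. Site $1$ supplies the exact remainder with probability at least $e^{-CL^2}$. So $-\log\tilde Q(m_Y=m)$ is moderate.
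\end{proof}

Part (b) uses a theorem of Morris and Sinclair \cite{MS}, in the way they use it for knapsack problems. It says that for any reals $w_1,\dots,w_s$ there is a random ordering of $\{1,\dots,s\}$ with two properties:
\begin{itemize}
\item every partial sum is within $C\max_i|w_i|$ of the interval between $0$ and $\sum_iw_i$;
\item every set $U$ is an initial segment with probability at most $Cs^2/\binom s{|U|}$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:static}(b)]
Assume $\cE\le1/L$. By (a) there is a moderate $\kappa$, not depending on $\mu$, with $\kappa\ge L(D(\mu)+1)$. Let $Z=[1,R/2]$, $\varsigma=\sqrt RN$ and $p(m)=Q(m_Z=m)$.

For parameters in $[\alpha/2,2\alpha]$, $m_Z$ has variance of order $\varsigma^2$ and satisfies a uniform local limit theorem. Indeed, its characteristic function has modulus at most $(1+cN^2\theta^2)^{-R/4}$ for $|\theta|\le1/R$. At other frequencies it is at most $e^{-cR}$, because a positive fraction of the $e^{ix\theta}$, $x\in Z$, are bounded away from $1$. Let $I$ be the convex Cram\'er transform of $m_Z$. Exponential tilting gives, for $|m-E_Qm_Z|\le2\kappa\varsigma$ and all $w$,
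\begin{equation}\label{llt}
p(m)\asymp\varsigma^{-1}e^{-I(m)},\qquad|I'(m)|\le C\kappa/\varsigma,\qquad p(m+w)\le Cp(m)e^{C\kappa|w|/\varsigma}.
\end{equation}
Also $\max p\le C/\varsigma$.

Cut $(R/2,B]$ into a moderate number $s$ of intervals $Y_i$ of length at most $R/\kappa^4$. Call $\lambda$ \emph{typical} if it has no part above $B$ and
\[
|m_Z-E_Qm_Z|\le\kappa\varsigma,\qquad|m_{Y_i}-E_Qm_{Y_i}|\le\varsigma/\kappa\quad\text{for all }i .
\]
These inequalities fail with $\pi$-probability at most $e^{-c\kappa^2}$, and hence with $\mu$-probability $o(1)$. A part above $B$ has $\pi$-probability $o(1)$ and $\mu$-probability at most $\cE$.

Put $f=\sqrt{\mu/\pi}$. Let $\bar\pi$ be the marginal of $\pi$ on the coordinates outside $Z$, and let $\bar f$ be the conditional mean of $f$ given them. By (E3),
\begin{equation}\label{forms}
E_\pi(f-\bar f)^2\le G_Z,\qquad E_{\bar\pi}\var(\bar f\mid\text{all but }a_{Y_i})\le G_{Z\cup Y_i}.
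\end{equation}
Note that $\bar\pi(a)$ is proportional to $Q(a)\,p(m_Z(a))$, where $m_Z(a)$ is $n$ minus the mass of $a$.

Take typical $a,\hat a$. Exchange their blocks one at a time, in the Morris--Sinclair order for $w_i=m_{Y_i}(a)-m_{Y_i}(\hat a)$. For an intermediate pair $(b,\hat b)$, the masses $m_Z(b),m_Z(\hat b)$ have the same sum as $m_Z(a),m_Z(\hat a)$. They lie between these two values, up to $C\varsigma/\kappa$. By \eqref{llt} and convexity,
\[
\bar\pi(a)\bar\pi(\hat a)\le C\,\bar\pi(b)\bar\pi(\hat b).
\]
The pair $(b,\hat b)$ and the set of exchanged blocks determine $(a,\hat a)$.

The next step replaces block $i$ of $b$ by a typical block $\hat b_i$. Its $\bar\pi$-marginal is at most $Q(\hat b_i)\max p/Q(\cP_n)\lesssim Q(\hat b_i)$. Its conditional probability given the rest of $b$ is at least $cQ(\hat b_i)$. This follows from the last bound in \eqref{llt}, since $E_Q\exp(C\kappa|m_{Y_i}-m_{Y_i}(\hat b)|/\varsigma)=O(1)$.

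Apply Cauchy--Schwarz along the path, and sum over initial segments. With \eqref{forms} and Proposition~\ref{prop:all},
\[
\sum_{a,\hat a\text{ typical}}\bar\pi(a)\bar\pi(\hat a)\big(\bar f(a)-\bar f(\hat a)\big)^2\lesssim\sum_iG_{Z\cup Y_i}\lesssim\cE+n^{-1/4}.
\]
If $\cE\le L^{-C}$ with $C$ large, this and $G_Z$ are $o(1)$. So, on the typical set, $f$ is within $o(1)$ of a constant in $L^2(\pi)$. That set has mass $1-o(1)$ under both $\mu$ and $\pi$, so the constant is $1+o(1)$. Hence $\|\mu-\pi\|_{\tv}=o(1)$.
\end{proof}

\end{document}
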